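\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering in a fluctuating trap]{Large data scattering for Schr\"odinger equations in a fluctuating harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
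We determine the large time behavior of mass-subcritical Schr\"odinger and Hartree equations in a harmonic trap perturbed by white noise in time. For any nonzero noise, almost surely, all the $L^2$ solutions scatter, whatever their size and the sign of the nonlinearity. In the energy space we prove asymptotic completeness and find the exact exponential growth rate of the norm. The restriction on the power is optimal for isotropic traps. The argument also yields unitary wave operators for every real time dependent potential in a subcritical Lebesgue class.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the behavior as $t\to+\infty$ of the solutions to
\begin{equation}\label{eq:NLS}
i\partial_t u=Hu+\frac12\langle \dot W(t)x,x\rangle u+F(u)\quad;\quad u_{\mid t=0}=u_0,
\end{equation}
where $x\in\R^d$, $d\ge1$,
\[
H=\frac12(-i\nabla-Ax)^2+\frac12\langle\Omega x,x\rangle,
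\]
and $\dot W$ is a matrix valued white noise, acting in the Stratonovich sense. We show that if the noise is not zero and $F$ is mass-subcritical, then with probability one, every solution is asymptotically linear. The basic example is the stochastic Gross--Pitaevskii equation
\begin{equation}\label{eq:GP}
i\partial_tu+\frac12\Delta u=\frac12\bigl(\omega+\eps\dot\beta(t)\bigr)|x|^2u+\lambda|u|^{2\si}u,
\end{equation}
with $\beta$ a real Brownian motion, $\omega,\lambda\in\R$ and $\eps\ne0$.
\smallbreak

For $\omega>0$, \eqref{eq:GP} describes a Bose--Einstein condensate held by a laser whose intensity fluctuates \cite{SOT,ABK}. For $\omega=0$, it is a model for optical solitons in a random medium \cite{ABP}. Finite dimensional approximations of the dynamics predict that solitons disintegrate \cite{ABP}, and that the width of a condensate grows exponentially \cite{AG}. For the equation itself, de~Bouard and Fukuizumi solved the Cauchy problem \cite{dBF07,dBF12}. They also proved that a stable standing wave persists, with random modulations, up to times of order $\eps^{-2}$ \cite{dBF09}; see \cite{dBFP} for vortices. To our knowledge, the behavior of the solutions as $t\to+\infty$ was an open question, even for $d=\si=1$.

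The available scattering results for multiplicative noise concern other situations: a noise which dies out in time \cite{HRZ}, a large noise which does not conserve the mass \cite{HRZ,SZZ}, or a small localized noise added to a defocusing equation which already scatters \cite{FXZ}. In \eqref{eq:GP} the noise is stationary, conservative and arbitrarily weak, and the equation with $\eps=0$ may have stable bound states.

\begin{assumption}\label{hyp}
$A$ and $\Omega$ are constant real $d\times d$ matrices, and $\Omega$ is symmetric. Moreover $W(t)=\sum_{k=1}^n\beta_k(t)B_k$, where the $\beta_k$ are independent Brownian motions, and the $B_k$ are real symmetric matrices, not all zero.
\end{assumption}

This assumption is in force throughout. The trap may be confining, anisotropic or rotating, and the noise may act in a single direction. It is convenient to define the $\beta_k$ for all $t\in\R$.

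As in \cite{dBF12}, we remove $\dot W$ by a change of gauge and work with one continuous path at a time. Let $\widetilde U(t,s)$ be the propagator of the quadratic Hamiltonian obtained from $H$ when $A$ is replaced by $A+W(t)$. The linear flow is
\[
U(t,s)=e^{-\frac i2\langle W(t)x,x\rangle}\,\widetilde U(t,s)\,e^{\frac i2\langle W(s)x,x\rangle},
\]
and \eqref{eq:NLS} means
\begin{equation}\label{eq:duhamel}
u(t)=U(t,0)u_0-i\int_0^tU(t,s)F(u(s))\,ds .
\end{equation}
Theorems~\ref{th:lin}, \ref{th:L2} and \ref{th:Sigma} below hold on one event of probability one, which depends neither on the potential, nor on the nonlinearity, nor on the data.

\subsection{Time dependent potentials}

We begin with $F(u)=V(t,x)u$. We assume that $V$ is a finite sum of real functions $V_i$ such that
\begin{equation}\label{eq:V}
\sup_{t\ge0}\|V_i\|_{L^{a_i}([t,t+1];L^{b_i}(\R^d))}<\infty,\qquad \frac1{a_i}+\frac d{2b_i}<1,
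\end{equation}
with $1<a_i\le\infty$ and $1<b_i<\infty$. Then \eqref{eq:duhamel} defines a unitary propagator $U_V(t,s)$ (Lemma~\ref{lem:global}).

\begin{theorem}[No potential binds]\label{th:lin}
Almost surely, for every such $V$, the operators $U(0,t)U_V(t,0)$ converge strongly on $L^2(\R^d)$ as $t\to+\infty$, and their limit is unitary.
\end{theorem}

\begin{remark}
The potential may be large and long range: $\langle x\rangle^{-\rho}$ with any $\rho>0$ is allowed, and so are Coulomb centers moving arbitrarily in $\R^3$. Completeness has been proved in several models where the potential itself is random, see \cite{Pillet,BS}. Here $V$ may be chosen with full knowledge of the path $W$.
\end{remark}

\subsection{Scattering in $L^2$}

We consider the nonlinearities
\begin{equation}\label{eq:F}
\begin{aligned}
F(u)&=\lambda|u|^{2\si}u, && 0<\si<2/d,\\
F(u)&=\lambda\bigl(|x|^{-\gamma}*|u|^2\bigr)u, && 0<\gamma<\min(2,d),
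\end{aligned}
\end{equation}
with $\lambda\in\R$. We set $(m,q)=(2\si+1,2\si+2)$ in the first case, $(m,q)=(3,\frac{4d}{2d-\gamma})$ in the second, and $r=m+1$.

\begin{theorem}\label{th:L2}
Almost surely, for every $F$ as in \eqref{eq:F} and every $u_0\in L^2(\R^d)$, \eqref{eq:NLS} has a unique solution $u\in C(\R_+;L^2)\cap L^r_{\rm loc}(\R_+;L^q)$, and there is $u_+\in L^2(\R^d)$ such that
\[
\|u(t)-U(t,0)u_+\|_{L^2}\longrightarrow0\quad\text{as }t\to+\infty .
\]
The map $u_0\mapsto u_+$ is continuous on $L^2$ and preserves the norm.
\end{theorem}

\begin{remark}
Without trap and noise, the conclusion fails for $\lambda<0$ because of solitons, and for $\si\le1/d$, $\lambda\neq0$, because of long range effects \cite{Barab}. The noise removes both obstructions.
\end{remark}

\subsection{Asymptotic completeness and heating}

Let $Z=(x,-i\nabla)$, and let $\Sigma$ be the space defined by $\|\varphi\|_\Sigma^2=\|\varphi\|_{L^2}^2+\|Z\varphi\|_{L^2}^2<\infty$. Denote by $g(t,s)$ the classical flow associated with $U(t,s)$, see \S\ref{sec:mehler}. Its top Lyapunov exponent
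\[
\chi=\lim_{t\to+\infty}\frac1t\log\|g(t,0)\|
\]
is deterministic and positive (\S\ref{sec:gap}).

\begin{theorem}\label{th:Sigma}
Almost surely, for every $F$ as in \eqref{eq:F}, the map $u_0\mapsto u_+$ is a bijection from $\Sigma$ onto $\Sigma$. There is a deterministic $c>0$, independent of the data, such that for all $u_0\in\Sigma$,
\[
\|U(0,t)u(t)-u_+\|_\Sigma+\|u\|_{L^r([t,t+1];L^q)}=O(e^{-ct})\quad\text{as }t\to+\infty.
\]
If $u_0\ne0$, then $\|u(t)\|_\Sigma/\|g(t,0)\|$ stays between two positive constants. In particular,
\[
\lim_{t\to+\infty}\frac1t\log\|u(t)\|_\Sigma=\chi .
\]
\end{theorem}

For \eqref{eq:GP}, $\chi$ is the Lyapunov exponent of $\ddot y+(\omega+\eps\dot\beta)y=0$. The heating rate therefore depends neither on the interaction nor on the initial state.

\subsection{Higher powers}

The condition $\si<2/d$ cannot be relaxed in Theorem~\ref{th:Sigma}.

\begin{proposition}[Optimality]\label{prop:sharp}
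Consider \eqref{eq:GP} with $\lambda\ne0$, $\si\ge2/d$ and $(d-2)\si<2$. Almost surely, zero is the only solution $u\in C(\R_+;\Sigma)$ such that $U(0,t)u(t)$ converges in $\Sigma$.
\end{proposition}

On the other hand, bound states are excluded for all energy-subcritical powers, including the cubic equation in dimensions two and three.

\begin{corollary}\label{cor}
Let $F(u)=\lambda|u|^{2\si}u$, with $\si>0$ and $(d-2)\si<2$. Almost surely, every nonzero solution $u\in C(\R_+;\Sigma)$ to \eqref{eq:NLS} is unbounded in $\Sigma$.
\end{corollary}

We do not decide whether an anisotropic noise restores large data scattering when $\si\ge2/d$.

\subsection{Outline of the paper}

Section~\ref{sec:linear} is deterministic. It shows that Duhamel terms coming from two time intervals are almost orthogonal if the classical flow between these intervals has a large norm. In Section~\ref{sec:cuts}, we find arbitrarily late times at which a brief large fluctuation of $W$ makes this norm large between the whole past and the whole future. Section~\ref{sec:L2} combines these facts with the conservation of mass, and proves the $L^2$ statements. Pairing a past and a future Duhamel integral is the ``double Duhamel'' idea, see e.g.\ \cite{Tao}. Theorem~\ref{th:Sigma} and Proposition~\ref{prop:sharp} are proved in Sections~\ref{sec:Sigma} and \ref{sec:lens}. There we use the vector fields and the lens transform given in \cite{Carles} for deterministic time dependent harmonic potentials.

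\section{Estimates for the linear flow}\label{sec:linear}

In this section $W$ is any continuous path of symmetric matrices. Time intervals are compact, of length at most one, and we set
\[
\La(I)=1+\sup_{s,t\in I}\|W(t)-W(s)\| .
\]
The constants depend only on $d$, $A$, $\Omega$ and the Lebesgue exponents. The scalar product of $L^2$ is linear in its first argument.

\subsection{Mehler formula}\label{sec:mehler}

For $S$ symmetric, let $\Theta_S(x,\xi)=(x,\xi-Sx)$. Put $A_s(t)=A+W(t)-W(s)$, and let $\Phi(t,s)$ be the resolvent, from time $s$, of the Hamiltonian system
\begin{equation}\label{eq:ode}
\dot x=\xi-A_s(t)x\quad;\quad \dot\xi=A_s(t)^T\bigl(\xi-A_s(t)x\bigr)-\Omega x .
\end{equation}
The classical flow is the symplectic matrix
\[
g(t,s)=\Theta_{W(t)-W(s)}\Phi(t,s)=\begin{pmatrix}\nu(t,s)&\mu(t,s)\\ *&*\end{pmatrix}.
\]
It satisfies $g(t,t')g(t',s)=g(t,s)$. It is a continuous function, for the uniform norm, of the increments of $W$ between $s$ and $t$. Recall that $\|h^{-1}\|=\|h\|\ge1$ for every symplectic matrix $h$.

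The operator $U(t,s)$ is a metaplectic operator above $g(t,s)$. We use the following standard facts \cite[Chapter~4]{Folland}. It is unitary, it depends on $(t,s)$ in a strongly continuous way, and
\begin{equation}\label{eq:egorov}
U(s,t)ZU(t,s)=g(t,s)Z .
\end{equation}
This relation determines $U(t,s)$ up to a constant of modulus one. If $\mu(t,s)$ is invertible, the kernel of $U(t,s)$ has modulus $(2\pi)^{-d/2}|\det\mu(t,s)|^{-1/2}$. By interpolation,
\begin{equation}\label{eq:disp}
\|U(t,s)\|_{L^{q'}\to L^q}\le|\det\mu(t,s)|^{-\delta(q)/d},\qquad \delta(q)=d\Bigl(\frac12-\frac1q\Bigr),\quad q\ge2 .
\end{equation}

\begin{lemma}\label{lem:short}
For $s,t\in I$, $\|g(t,s)\|\le e^{C\La(I)}$. There is $c_0>0$ with the following property. If $|I|\La(I)\le c_0$ and $s,t\in I$, then $\|\nu(t,s)-\Id\|\le1/2$, and the matrix $\zeta=\nu^{-1}\mu$ is symmetric, with
\[
\zeta(s,s)=0\quad;\quad \tfrac14\Id\le\partial_t\zeta(t,s)\le4\,\Id .
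\]
\end{lemma}

\begin{proof}
In the variables $(x,\xi/\La(I))$, the matrix of the system \eqref{eq:ode} has norm at most $C\La(I)$. The bounds on $g$ and $\nu-\Id$ follow from the Gronwall lemma. The upper blocks of $\Phi$ are $\nu,\mu$; call $\nu_1,\mu_1$ the lower ones. As $\Phi$ is symplectic, $\zeta$ is symmetric and $\mu_1-\nu_1\nu^{-1}\mu=(\nu^T)^{-1}$. Since $\partial_t\nu=\nu_1-A_s\nu$ and $\partial_t\mu=\mu_1-A_s\mu$,
\[
\partial_t\zeta=\nu^{-1}(\mu_1-\nu_1\nu^{-1}\mu)=(\nu^T\nu)^{-1}.\qedhere
\]
\end{proof}

We call $I$ \emph{short} if $|I|\La(I)\le c_0$. Any $I$ is a union of at most $C\La(I)$ short intervals.

\subsection{Strichartz estimates}

\begin{definition}
A pair $(r,q)$ is subadmissible if $2\le r<\infty$, $2<q<\infty$ and $\delta(q)<2/r$.
\end{definition}

Note that then $\delta(q)<1$. Given finitely many subadmissible pairs $(r_i,q_i)$, we set
\[
X(I)=\bigcap_iL^{r_i}(I;L^{q_i})\quad;\quad X'(I)=\sum_iL^{r_i'}(I;L^{q_i'}),
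\]
and $\alpha=\min_i\bigl(1/r_i-\delta(q_i)/2\bigr)>0$.

\begin{lemma}\label{lem:strichartz}
Let $s\in I$, $\varphi\in L^2$, $f\in X'(I)$, and
\[
u(t)=U(t,s)\varphi-i\int_s^tU(t,t')f(t')\,dt' .
\]
Then $u\in C(I;L^2)\cap X(I)$. If $I$ is short,
\[
\|u\|_{X(I)}\le C|I|^\alpha\bigl(\|\varphi\|_{L^2}+\|f\|_{X'(I)}\bigr),\quad
\sup_{t\in I}\|U(s,t)u(t)-\varphi\|_{L^2}\le C\|f\|_{X'(I)} .
\]
For general $I$, both estimates hold with the constant $e^{C\La(I)}$. Finally,
\begin{equation}\label{eq:mass}
\|u(t)\|_{L^2}^2=\|\varphi\|_{L^2}^2+2\IM\int_s^t\langle f,u\rangle\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
On a short interval, Lemma~\ref{lem:short} gives $|\det\mu(t,s)|\ge(|t-s|/8)^d$. By \eqref{eq:disp} and \cite{KT}, the homogeneous, dual and retarded Strichartz estimates hold there, with uniform constants, for the non-endpoint pairs $(2/\delta(q_i),q_i)$. The H\"older inequality in time yields the stated bounds. For general $I$, add the contributions of the short subintervals. The identity \eqref{eq:mass} is clear if $f\in L^1(I;L^2)\cap X'(I)$, and extends by density.
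\end{proof}

\subsection{Interaction of two time intervals}

Let $\pi(x,\xi)=x$ and $\iota\xi=(0,\xi)$, so that $\mu=\pi g\iota$. A \emph{Lagrangian frame} is a real $2d\times d$ matrix $Y$ whose range is a Lagrangian subspace. We write $\vol Y=(\det Y^TY)^{1/2}$.

\begin{lemma}\label{lem:average}
Let $0<\kappa<1/d$ and $t_*\in I$. For every Lagrangian frame $Y$,
\[
\int_I\bigl|\det\bigl(\pi g(t,t_*)Y\bigr)\bigr|^{-\kappa}dt\le e^{C\La(I)}(\vol Y)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Replacing $t_*$ by $t_*'\in I$ and $Y$ by $g(t'_*,t_*)Y$ changes $\vol Y$ by a factor at most $e^{C\La(I)}$. We may thus assume that $I$ is short. Let $Y_1,Y_2$ be the upper and lower blocks of $Y$. The frames with $Y_2$ invertible are dense, so by the Fatou lemma it suffices to treat these. Then $S=Y_1Y_2^{-1}$ is symmetric. Let $\lambda_1(t)\le\dots\le\lambda_d(t)$ be the eigenvalues of $S+\zeta(t,t_*)$. We have
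\[
\vol Y=|\det Y_2|\prod_k\langle\lambda_k(t_*)\rangle,\qquad
\bigl|\det\bigl(\pi g(t,t_*)Y\bigr)\bigr|\ge2^{-d}|\det Y_2|\prod_k|\lambda_k(t)| .
\]
By Lemma~\ref{lem:short} and the min-max principle, $\lambda_k$ increases at rate at least $1/4$, and $|\lambda_k(t)-\lambda_k(t_*)|\le4$. Let $s_k$ minimize $|\lambda_k|$ on $I$. Then $|\lambda_k(t)|\ge|t-s_k|/4$. If $|\lambda_k(t_*)|\ge8$, we also have $|\lambda_k(t)|\ge|\lambda_k(t_*)|/2$. In all cases,
\[
|\lambda_k(t)|\gtrsim\langle\lambda_k(t_*)\rangle\,|t-s_k| .
\]
Since $\kappa d<1$, the H\"older inequality gives $\int_I\prod_k|t-s_k|^{-\kappa}dt\le C$.
\end{proof}

\begin{proposition}\label{prop:gram}
There is $\theta>0$ such that for all intervals $I,I'$, all $t_*\in I$ and $s_*\in I'$,
\[
\Bigl\|\int_{I'}U(\cdot,s)f(s)\,ds\Bigr\|_{X(I)}\le e^{C(\La(I)+\La(I'))}\,\|g(t_*,s_*)\|^{-\theta}\,\|f\|_{X'(I')} .
\]
\end{proposition}

\begin{proof}
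Let $h=g(t_*,s_*)$ and $0<\kappa<1/d$. We first prove
\begin{equation}\label{eq:double}
\int_{I'}\int_I|\det\mu(t,s)|^{-\kappa}\,dt\,ds\le e^{C(\La(I)+\La(I'))}\|h\|^{-\kappa}.
\end{equation}
Since $\mu(t,s)=\pi g(t,t_*)\,h\,g(s_*,s)\iota$, Lemma~\ref{lem:average} bounds the inner integral by $e^{C\La(I)}\vol(hg(s_*,s)\iota)^{-\kappa}$. Use the Cartan decomposition $h=O_1\operatorname{diag}(D,D^{-1})O_2$, where $O_1,O_2$ are orthogonal and symplectic, and $D\ge\Id$ is diagonal. Then $\det D\ge\|h\|$. The volume of a frame is at least the modulus of the determinant of its upper block, so
\[
\vol\bigl(hg(s_*,s)\iota\bigr)\ge\|h\|\,\bigl|\det\bigl(\pi O_2g(s_*,s)\iota\bigr)\bigr|
=\|h\|\,\bigl|\det\bigl(\pi g(s,s_*)O_2^{-1}\iota\bigr)\bigr| .
\]
The equality holds because inverting a symplectic matrix turns its upper right block into minus its transpose. As $\vol(O_2^{-1}\iota)=1$, Lemma~\ref{lem:average} on $I'$ yields \eqref{eq:double}.

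Let $\mathcal T$ be the operator to be estimated. Let $(r_1,q_1)$ and $(r_2,q_2)$ be two of the pairs, possibly equal, and take $\kappa=\delta(q_1)/d$. By \eqref{eq:disp}, the right hand side of \eqref{eq:double} bounds the norm of
\[
\mathcal T:L^\infty(I';L^{q_1'})\to L^1(I;L^{q_1}).
\]
For $\vartheta>0$ small, the pairs $(\tilde r_i,\tilde q_i)$ defined by
\[
\frac1{r_i}=\frac{1-\vartheta}{\tilde r_i}+\vartheta\quad;\quad\frac1{q_i}=\frac{1-\vartheta}{\tilde q_i}+\frac\vartheta{q_1}\qquad(i=1,2)
\]
are subadmissible. Writing $U(t,s)=U(t,t_*)U(t_*,s_*)U(s_*,s)$, where the middle factor is unitary, we see from Lemma~\ref{lem:strichartz} that
\[
\mathcal T:L^{\tilde r_2'}(I';L^{\tilde q_2'})\to L^{\tilde r_1}(I;L^{\tilde q_1})
\]
has norm at most $e^{C(\La(I)+\La(I'))}$. The Riesz--Thorin theorem for mixed norms \cite{BP} gives the desired bound from $L^{r_2'}L^{q_2'}$ to $L^{r_1}L^{q_1}$, with $\theta=\vartheta\kappa$. We keep the smallest of these finitely many exponents.
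\end{proof}

\section{The classical flow for large time}\label{sec:cuts}

We now use the law of $W$. Let $R_t$ be the flow $g(t,0)$ corresponding to $W=0$. By \eqref{eq:ode}, for each symmetric $S$,
\begin{equation}\label{eq:kick}
\text{if }W(t)=tS/\tau\text{ on }[0,\tau],\text{ then }g(\tau,0)\to\Theta_S\text{ as }\tau\to0 .
\end{equation}
The Wiener measure has full support, and $g$ depends continuously on the path. Hence the support of the law of $g(1,0)$ contains $R_1$ and all the matrices $R_{1-s}\Theta_{B_k}R_s$, $0<s<1$.

\subsection{A spectral gap}\label{sec:gap}

Introduce the space of trajectories which do not feel the noise,
\[
\mathcal N=\{z\in\R^{2d}\ ;\ B_k\pi R_tz=0\text{ for all }k\text{ and all }t\in\R\}.
\]
By Assumption~\ref{hyp}, $\mathcal N\ne\R^{2d}$. For $z\in\mathcal N$, the function $x(t)=\pi R_tz$ satisfies $B_kx=B_k\dot x=0$, so \eqref{eq:ode} shows that $g(t,s)z=R_{t-s}z$. Thus $g(t,s)$ belongs to the closed group $\mathcal G$ of symplectic matrices which preserve $\mathcal N$.

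The next lemma is proved by Furstenberg's method \cite{Furstenberg}. The uniformity in $h$ is what we need later.

\begin{lemma}\label{lem:gap}
There is $\rho\in(0,1)$ with the following property. Let $k,l\ge0$ be integers, and let $g_-,g_+$ be independent, distributed like $g(k,0)$ and $g(l,0)$. Then
\[
\E\,\|g_+hg_-\|^{-2d}\le\rho^{k+l},\qquad\forall h\in\mathcal G .
\]
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the unit sphere of the Euclidean space $\R^{2d}/\mathcal N$, with normalized measure $dz$, and let $d_0\le2d$ be the dimension of this space. An element $h\in\mathcal G$ induces a linear map $\bar h$ on the quotient, and acts on $\mathbb S$ by $h\cdot z=\bar hz/|\bar hz|$. The formula
\[
\Pi(h)\phi(z)=|\det\bar h|^{1/2}\,|\bar hz|^{-d_0/2}\,\phi(h\cdot z)
\]
defines unitary operators on $L^2(\mathbb S)$, and $\Pi(h_1h_2)=\Pi(h_2)\Pi(h_1)$. Since $\|\bar h^{\pm1}\|\le\|h\|$, we have $\Pi(h)1\ge\|h\|^{-2d}$ pointwise. With $P=\E\,\Pi(g(1,0))$, the independence of the increments gives
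\[
\E\,\|g_+hg_-\|^{-2d}\le\langle P^k\Pi(h)P^l1,1\rangle\le\|P\|^{k+l}.
\]
It remains to show that $\|P\|<1$.

Suppose that $\|\phi_j\|=1$ and $\|P\phi_j\|\to1$. If $g,g'$ are independent copies of $g(1,0)$, then
\[
\E\,\|\Pi(g)\phi_j-\Pi(g')\phi_j\|^2=2-2\|P\phi_j\|^2\to0 .
\]
Along a subsequence, this difference tends to zero almost surely, and $|\phi_j|^2dz$ converges weakly to a probability measure $\mathfrak m$. The measure $|\Pi(g)\phi_j|^2dz$ is the image of $|\phi_j|^2dz$ by $g^{-1}$. Hence $\mathfrak m$ is invariant under $gg'^{-1}$ almost surely, and by continuity for all $g,g'$ in the support of the law. In particular, for $-1<t<0$, it is invariant under
\[
R_{-t}\Theta_{B_k}R_t=\Id+N_{k,t},\qquad N_{k,t}=-R_{-t}\,\iota B_k\pi R_t,\qquad N_{k,t}^2=0 .
\]
If $\bar N_{k,t}z\ne0$, the orbit of $z\in\mathbb S$ under this map converges to $\bar N_{k,t}z/|\bar N_{k,t}z|\ne z$. By the Poincar\'e recurrence theorem, the support of $\mathfrak m$ lies in the kernel of every $\bar N_{k,t}$.

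So there is $z\in\R^{2d}\setminus\mathcal N$ such that $\iota y\in\mathcal N$ whenever $y=B_k\pi R_tz$ and $-1<t<0$. Differentiating $B_k\pi R_s\iota y=0$ at $s=0$ gives $B_ky=0$. As $y$ is in the range of the symmetric matrix $B_k$, $y=0$. By analyticity in $t$, $z\in\mathcal N$, which is a contradiction.
\end{proof}

The variable $\La([0,1])$ has Gaussian tails. By Lemma~\ref{lem:short} and the Furstenberg--Kesten theorem \cite{FK}, the limit defining $\chi$ exists almost surely, and equals $\lim_l l^{-1}\E\log\|g(l,0)\|$. Lemma~\ref{lem:gap} and the Jensen inequality give $\chi\ge|\log\rho|/(2d)>0$.

\subsection{Cuts}

Given an integer $T$ and $0<\tau\le1$, we cover the time axis by the gap $I_*=[T,T+\tau]$ and the unit intervals $I_k=[t_k,t_k+1]$, where
\[
t_k=T+k\quad(k<0)\quad;\quad t_k=T+\tau+k\quad(k\ge0).
\]
Write $\La_k=\La(I_k)$ and $\La_*=\La(I_*)$. For an integer $j\ge1$ and $k\le l$, set
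\[
\Gamma_{kl}=e^{j(\La_k+\La_l)}\,\|g(t_l,t_k)\|^{-1/j}.
\]

\begin{proposition}\label{prop:cuts}
For each $j\ge1$ there are deterministic $c,C_0>0$ such that, almost surely, for every $\eta>0$, one can find an integer $T\ge1$ and $\tau\in(0,1]$ satisfying
\begin{align}
\Gamma_{kl}&\le\eta\,e^{-c(l-k)} &&\text{for }k<0\le l,\label{eq:cut1}\\
\Gamma_{kl}&\le C_0(1+k)^2e^{-c(l-k)} &&\text{for }0\le k\le l,\label{eq:cut2}\\
\tau^{1/j}e^{j\La_*}&\le\eta .\label{eq:cut3}
\end{align}
\end{proposition}

Such a pair $(T,\tau)$ is called an \emph{$\eta$-cut}.

\begin{proof}
It is enough to consider a fixed $\eta$, and then let $\eta\to0$ along a sequence. The unit time shift on the increments of $W$ is ergodic. It therefore suffices to find a deterministic $\tau$ for which \eqref{eq:cut1}--\eqref{eq:cut3}, written with $T=0$, hold with positive probability.

For $k<0\le l$ we have $g(t_l,t_k)=g(t_l,\tau)g(\tau,0)g(0,t_k)$. Let $\Gamma_{kl}(h)$ be obtained from $\Gamma_{kl}$ when the middle factor is replaced by a fixed $h\in\mathcal G$. Put $c=|\log\rho|/(4dj)$. The Cauchy--Schwarz and Jensen inequalities, together with Lemma~\ref{lem:gap}, give
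\[
\E\,\Gamma_{kl}(h)\le C_je^{-2c(l-k)}\quad(k<0\le l),\qquad \E\,\Gamma_{kl}\le C_je^{-2c(l-k)}\quad(0\le k\le l).
\]
Consider
\[
\Xi(h)=\sum_{k<0\le l}e^{c(l-k)}\Gamma_{kl}(h)\quad;\quad\Xi_0=\sum_{0\le k\le l}\frac{e^{c(l-k)}}{(1+k)^2}\Gamma_{kl}.
\]
These variables are integrable. They are independent of the increments of $W$ on $[0,\tau]$, and their joint law does not depend on $\tau$. We take $C_0=4\,\E\,\Xi_0$.

As $\|h\|\to\infty$, each $\Gamma_{kl}(h)$ tends to zero, because $\|g_+hg_-\|\ge\|h\|/(\|g_+\|\|g_-\|)$. It is also bounded by $e^{j(\La_k+\La_l)}$. By dominated convergence, first in the expectation and then in the sum, $\E\,\Xi(h)\to0$. Choose $L$ such that $\E\,\Xi(h)\le\eta/4$ for $\|h\|\ge L$. For such $h$, the Markov inequality yields
\[
\mathbb P\bigl(\Xi(h)\le\eta,\ \Xi_0\le C_0\bigr)\ge\tfrac12 .
\]

Now let $S$ be a multiple of a nonzero $B_k$, with $\|\Theta_S\|>L$. For the path $W(t)=tS/\tau$ we have $\La_*=1+\|S\|$. By \eqref{eq:kick}, we can fix $\tau$ so small that this path satisfies
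\[
\|g(\tau,0)\|>L\quad;\quad\tau^{1/j}e^{j\La_*}<\eta .
\]
These are open conditions, so they hold with some probability $p>0$. Conditioning on the increments in the gap, we obtain \eqref{eq:cut1}--\eqref{eq:cut3} with probability at least $p/2$.
\end{proof}

In Sections~\ref{sec:L2} and \ref{sec:Sigma}, we fix a path for which Proposition~\ref{prop:cuts} holds for all $j$, and $t^{-1}\log\|g(t,0)\|\to\chi$. No further probabilistic argument is used there.

\section{Scattering in $L^2$: proof of Theorems~\ref{th:lin} and \ref{th:L2}}\label{sec:L2}

\subsection{Global existence}

We treat the two theorems together. For $F(u)=Vu$, we define $X$ with the pairs $(r_i,q_i)=(2a_i',2b_i')$. They are subadmissible by \eqref{eq:V}, and the H\"older inequality gives
\[
\|Vu\|_{X'(I)}\le C_V\|u\|_{X(I)},\qquad I\subset\R_+ .
\]
For $F$ as in \eqref{eq:F}, we use the single pair $(r,q)$. It is subadmissible since $\si<2/d$, or $\gamma<2$. The H\"older inequality, and the Hardy--Littlewood--Sobolev inequality in the Hartree case, give
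\begin{equation}\label{eq:lip}
\|F(u)-F(\tilde u)\|_{X'(I)}\le C\bigl(\|u\|_{X(I)}+\|\tilde u\|_{X(I)}\bigr)^{m-1}\|u-\tilde u\|_{X(I)} .
\end{equation}

\begin{lemma}\label{lem:global}
Prescribe, at some time $s\ge0$, a datum of $L^2$ norm at most $M$. Then there is a unique solution $u\in C(\R_+;L^2)$ which belongs locally to $X$. It depends continuously on the datum, and $\|u(t)\|_{L^2}$ is constant. There is $K=K(M,F)$ such that
\begin{equation}\label{eq:tame}
\|F(u)\|_{X'(I)}\le K|I|^\alpha\La(I),\qquad\forall I\subset\R_+,\ |I|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{Tsutsumi}. By Lemma~\ref{lem:strichartz} and the above bounds, there is $\ell=\ell(M,F)>0$ such that on every short interval $I'\ni s$ with $|I'|\le\ell$, the Duhamel map is a contraction of the ball of radius $2C|I'|^\alpha M$ in $X(I')$. The same estimates give uniqueness and continuous dependence. Since $\IM\langle F(u),u\rangle=0$, the mass is conserved by \eqref{eq:mass}. The construction can thus be iterated in both time directions, and $\|F(u)\|_{X'(I')}\le C(M,F)|I'|^\alpha$ on each such interval. Finally, $I$ is a union of at most $C(M,F)\La(I)$ of them.
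\end{proof}

From now on we write
\[
v(t)=U(0,t)u(t)=u_0-i\int_0^tU(0,s)F(u(s))\,ds .
\]

\subsection{Effect of a cut}

We fix $j$ so large that $1/j\le\min(\alpha,\theta)$, and that the factors $\La e^{C\La}$ and $e^{2C\La}$ arising below from Section~\ref{sec:linear} are at most $e^{j\La}$. Cuts, and the constants $c,C_0$, refer to this $j$. Recall that $t_0=T+\tau$ is the end of the gap.

\begin{lemma}\label{lem:effect}
Let $(T,\tau)$ be an $\eta$-cut, $\varphi\in\Sigma$, and $u$ as in Lemma~\ref{lem:global}. For all $l\ge0$,
\begin{align}
\|U(\cdot,0)\varphi\|_{X(I_l)}&\le C\eta\,e^{-cl}\|\varphi\|_\Sigma,\label{eq:free}\\
\|U(\cdot,0)(v(t_0)-u_0)\|_{X(I_l)}&\le CK\eta\,e^{-cl}.\label{eq:past}
\end{align}
\end{lemma}

\begin{proof}
Note that $I_{-T}=[0,1]$, and that $U(t,0)\varphi=\int_0^1U(t,s)f(s)\,ds$ with $f(s)=U(s,0)\varphi$. Since $\delta(q_1)<1$, we have $\Sigma\subset L^{q_1'}$. By \eqref{eq:egorov} and Lemma~\ref{lem:short}, $\|f\|_{X'(I_{-T})}\le e^{C\La_{-T}}\|\varphi\|_\Sigma$. Proposition~\ref{prop:gram} bounds the left hand side of \eqref{eq:free} by $\Gamma_{-T,l}\|\varphi\|_\Sigma$, and we apply \eqref{eq:cut1}.

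For \eqref{eq:past}, split the integral defining $v(t_0)-u_0$ according to the intervals $I_{-T},\dots,I_{-1},I_*$. By Proposition~\ref{prop:gram}, \eqref{eq:tame} and \eqref{eq:cut1}, the unit intervals contribute at most
\[
K\sum_{k<0}\Gamma_{kl}\le CK\eta\,e^{-cl}.
\]
For the gap, we apply Proposition~\ref{prop:gram} with $s_*=t_0$. In view of \eqref{eq:cut3} and \eqref{eq:cut2}, its contribution is at most
\[
e^{C(\La_l+\La_*)}\|g(t_l,t_0)\|^{-\theta}K\tau^\alpha\La_*\le K\eta\,\Gamma_{0l}\le C_0K\eta\,e^{-cl}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

Let $(T,\tau)$ be an $\eta$-cut and $t\ge t_0$. By \eqref{eq:cut2}, $\La_l\le\Gamma_{ll}\le C_0(1+l)^2$. So \eqref{eq:tame} gives, for every $\psi\in L^2$,
\begin{equation}\label{eq:pair}
\begin{aligned}
|\langle v(t)-v(t_0),\psi\rangle|&=\Bigl|\int_{t_0}^t\langle F(u(s)),U(s,0)\psi\rangle\,ds\Bigr|\\
&\le CK\sum_{l\ge0}(1+l)^2\|U(\cdot,0)\psi\|_{X(I_l)} .
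\end{aligned}
\end{equation}
Since $\|v(t)\|_{L^2}=\|v(t_0)\|_{L^2}$, we also have
\begin{equation}\label{eq:key}
\|v(t)-v(t_0)\|_{L^2}^2=-2\RE\langle v(t)-v(t_0),v(t_0)\rangle .
\end{equation}
For $\varphi\in\Sigma$, decompose the last argument as $(u_0-\varphi)+\varphi+(v(t_0)-u_0)$. We use the Cauchy--Schwarz inequality for the first term, and \eqref{eq:pair} with Lemma~\ref{lem:effect} for the other two:
\begin{equation}\label{eq:cauchy}
\sup_{t\ge t_0}\|v(t)-v(t_0)\|_{L^2}^2\le4M\|u_0-\varphi\|_{L^2}+CK\eta\bigl(\|\varphi\|_\Sigma+K\bigr).
\end{equation}
Choosing $\varphi$ and then $\eta$, we make the right hand side as small as we wish. Hence $v(t)$ has a limit $u_+$ in $L^2$, with $\|u_+\|_{L^2}=\|u_0\|_{L^2}$. The same $\varphi$ and the same cut serve for all data close to $u_0$, and $v(t_0)$ depends continuously on $u_0$. So $u_0\mapsto u_+$ is continuous, and Theorem~\ref{th:L2} is proved.

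When $F(u)=Vu$, the map $u_0\mapsto u_+$ is a linear isometry. Given $\varphi\in\Sigma$ and an $\eta$-cut, consider the solution such that $v(t_0)=\varphi$. By \eqref{eq:key}, \eqref{eq:pair} and \eqref{eq:free},
\[
\|u_+-\varphi\|_{L^2}^2\le CK\eta\|\varphi\|_\Sigma,
\]
where $K$ does not depend on $\eta$. The range of the isometry is therefore dense, and Theorem~\ref{th:lin} follows.

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $u$ is bounded in $\Sigma$. Then $V=\lambda|u|^{2\si}$ satisfies \eqref{eq:V} with $a=\infty$ and $b=(\si+1)/\si$. The associated space is $X(I)=L^2(I;L^{2\si+2})$, so $u(t)=U_V(t,0)u_0$ by uniqueness. Let $u_+$ be given by Theorem~\ref{th:lin}, and fix a cut. For $\varphi\in\Sigma$ and $R>0$, \eqref{eq:free} and the H\"older inequality give
\[
\limsup_{l\to\infty}\|u\|_{L^2(I_l\times\{|x|<R\})}\le\|u_+-\varphi\|_{L^2}.
\]
The left hand side is thus zero. The conservation of mass yields $\|u_0\|_{L^2}\le R^{-1}\sup_t\|xu(t)\|_{L^2}$ for every $R$, so $u=0$.
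\end{proof}

\section{Scattering in $\Sigma$: proof of Theorem~\ref{th:Sigma}}\label{sec:Sigma}

\subsection{Vector fields}

By \eqref{eq:egorov}, each component of $U(t,0)ZU(0,t)=g(0,t)Z$ has the form $J=y\cdot x-iy'\cdot\nabla$, with real vectors $y(t),y'(t)$. These are the analogues of the vector fields of \cite{Carles}. They commute with the linear flow, and
\[
\bar u\,Ju-u\,\overline{Ju}=-iy'\cdot\nabla|u|^2\quad;\quad J(Vu)=VJu-i(y'\cdot\nabla V)u .
\]
Let $\mathcal J(t)=(\Id,g(0,t)Z)$, so that $\|\mathcal Ju\|_{L^2}=\|v\|_\Sigma$. The above identities, and the inequalities used for \eqref{eq:lip}, give
\begin{equation}\label{eq:J}
\|\mathcal JF(u)\|_{X'(I)}\le C\|u\|_{X(I)}^{m-1}\|\mathcal Ju\|_{X(I)} .
\end{equation}
If $v(s)\in\Sigma$, we may therefore add the closed condition $\|\mathcal Ju\|_{X(I')}\le2C|I'|^\alpha\|v(s)\|_\Sigma$ in the fixed point argument of Lemma~\ref{lem:global}, with $\ell$ still depending only on the mass and on $F$. Thus $v\in C(\R_+;\Sigma)$, and $\mathcal Ju$ belongs locally to $X$.

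\subsection{Exponential decay}

\begin{lemma}\label{lem:decay}
For $M>0$, there are $\eta_M,C_M>0$ with the following property. Let $(T,\tau)$ be an $\eta$-cut with $\eta\le\eta_M$. If $\|u_0\|_\Sigma\le M$, or if $\|v(t_0)\|_\Sigma\le M$, then
\[
\|u\|_{X(I_l)}\le C_M\,\eta\,e^{-cl/2},\qquad\forall l\ge0 .
\]
\end{lemma}

\begin{proof}
In both cases, Lemma~\ref{lem:effect} gives $\|U(\cdot,0)v(t_0)\|_{X(I_l)}\le C'_M\eta e^{-cl}$. For $t\ge t_0$, set
\[
\mathcal E(t)=\sup_{l\ge0}e^{cl/2}\|u\|_{X(I_l\cap[t_0,t])}.
\]
This function is continuous, and $\mathcal E(t_0)=0$. Write the Duhamel formula from time $t_0$. On $I_l$, we estimate the contribution of $I_k$ by Proposition~\ref{prop:gram} if $k<l$, and by Lemma~\ref{lem:strichartz} if $k=l$:
\[
\|u\|_{X(I_l\cap[t_0,t])}\le C'_M\eta e^{-cl}+C\,\mathcal E(t)^m\sum_{k=0}^l\Gamma_{kl}\,e^{-mck/2}.
\]
By \eqref{eq:cut2},
\[
e^{cl/2}\sum_{k=0}^l\Gamma_{kl}\,e^{-mck/2}\le C_0\sum_{k\ge0}(1+k)^2e^{-(m-1)ck/2}<\infty,
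\]
since $m>1$. Hence $\mathcal E\le C'_M\eta+C\mathcal E^m$, with $C$ independent of the cut. For $\eta$ small, a continuity argument gives $\mathcal E\le2C'_M\eta$.
\end{proof}

\subsection{Conclusion}

Let $u,\tilde u$ be two solutions as in Lemma~\ref{lem:decay}, for the same $M$ and the same cut. Let $w$ stand either for $\mathcal Ju$ or for $u-\tilde u$, and put $z(t)=U(0,t)w(t)$. Set $\mathsf a_l=\|u\|_{X(I_l)}+\|\tilde u\|_{X(I_l)}$. Lemma~\ref{lem:strichartz}, with \eqref{eq:J} or \eqref{eq:lip}, yields
\begin{align*}
\|w\|_{X(I_l)}&\le e^{C\La_l}\bigl(\|z(t_l)\|_{L^2}+C\mathsf a_l^{m-1}\|w\|_{X(I_l)}\bigr),\\
\sup_{t\in I_l}\|z(t)-z(t_l)\|_{L^2}&\le Ce^{C\La_l}\mathsf a_l^{m-1}\|w\|_{X(I_l)} .
\end{align*}
We have $e^{2C\La_l}\le\Gamma_{ll}\le C_0(1+l)^2$. By Lemma~\ref{lem:decay}, for $\eta$ small, the last term of the first line can be absorbed for all $l$. We obtain
\[
\sup_{t\in I_l}\|z(t)-z(t_l)\|_{L^2}\le e_l\|z(t_l)\|_{L^2},\qquad e_l=C''_M\,\eta^{m-1}(1+l)^2e^{-(m-1)cl/2}.
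\]
Take $\eta$ so small, in terms of $M$, that $\prod_l(1+e_l)\le3/2$. Then $z(t)$ converges to some $z_+$, with an error $O(e^{-(m-1)ct/4})$, and $\|z_+-z(t_0)\|_{L^2}\le\frac12\|z(t_0)\|_{L^2}$. For $w=\mathcal Ju$, this and Lemma~\ref{lem:decay} give the decay estimates of the theorem, up to renaming $c$. The two choices of $w$ also give
\begin{align}
\|u_+-v(t_0)\|_\Sigma&\le\tfrac12\|v(t_0)\|_\Sigma,\label{eq:near1}\\
\|(u_+-v(t_0))-(\tilde u_+-\tilde v(t_0))\|_{L^2}&\le\tfrac12\|v(t_0)-\tilde v(t_0)\|_{L^2}.\label{eq:near2}
\end{align}

\smallbreak\noindent{\bf Injectivity.} If $u_0,\tilde u_0\in\Sigma$ and $u_+=\tilde u_+$, then \eqref{eq:near2} forces $v(t_0)=\tilde v(t_0)$. By uniqueness, $u_0=\tilde u_0$.

\smallbreak\noindent{\bf Surjectivity.} Let $\psi\in\Sigma\setminus\{0\}$ and $M=2\|\psi\|_\Sigma$, and fix a cut as above. For $\|\varphi\|_\Sigma\le M$, let $u_+[\varphi]$ be the asymptotic state of the solution such that $v(t_0)=\varphi$. The closed ball of radius $M$ in $\Sigma$ is complete for the $L^2$ distance. By \eqref{eq:near1} and \eqref{eq:near2}, $\varphi\mapsto\psi+\varphi-u_+[\varphi]$ is a contraction of this ball. Its fixed point satisfies $u_+[\varphi]=\psi$, and the corresponding solution belongs to $\Sigma$ at time $0$.

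\smallbreak\noindent{\bf Growth.} By \eqref{eq:egorov},
\[
\|Zu(t)\|_{L^2}^2=\operatorname{tr}\bigl(g(t,0)Q(t)g(t,0)^T\bigr),\qquad Q_{kl}(t)=\RE\langle Z_kv(t),Z_lv(t)\rangle .
\]
A nonzero real linear combination of the components of $Z$ is unitarily equivalent to a nonzero multiple of $x_1$, so it is injective. If $u_0\ne0$, then $v(t)\neq0$ and $u_+\ne0$. The matrix $Q(t)$ is thus continuous and positive definite, with a positive definite limit. Hence $\|Zu(t)\|_{L^2}$ is comparable to $\|g(t,0)\|\ge1$, uniformly for $t\ge0$. This completes the proof of Theorem~\ref{th:Sigma}.

\section{Lens transform: proof of Proposition~\ref{prop:sharp}}\label{sec:lens}

For \eqref{eq:GP}, the blocks of $g$ are scalar. The functions $\nu(t,0)$ and $\mu(t,0)$ are $C^1$, with Wronskian equal to one. We can therefore write
\[
\nu(t,0)+i\mu(t,0)=\varrho(t)e^{i\vartheta(t)},\qquad\varrho>0,\quad\dot\vartheta=\varrho^{-2}.
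\]
We first claim that almost surely,
\begin{equation}\label{eq:div}
\int_0^\infty\varrho(t)^{-d\si}dt=\infty .
\end{equation}
From $g(t,s)=g(t,0)g(s,0)^{-1}$ we get $\mu(t,s)=\varrho(t)\varrho(s)\sin(\vartheta(t)-\vartheta(s))$. If $\mu(k+1,k)<0$, then $\int_k^{k+1}\varrho^{-2}>\pi$, and so $\int_k^{k+1}\varrho^{-d\si}>\pi$ by the H\"older inequality, since $d\si\ge2$. The events $\{\mu(k+1,k)<0\}$, $k=0,1,\dots$, are independent and have the same probability. This probability is positive, because the condition is open and holds for the path such that $\omega+\eps\dot\beta=(3\pi/2)^2$. Infinitely many of these events occur almost surely, which proves \eqref{eq:div}.

Let $H_0=\frac12(-\Delta+|x|^2)$. The matrix $g(t,0)$ is the product of a lower triangular matrix, with diagonal $(\varrho,1/\varrho)$, and of the classical flow of $H_0$ at time $\vartheta$. This gives a variant of the lens transform of \cite{Carles}:
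\[
U(t,0)\varphi(x)=e^{i\phi(t,x)}\varrho^{-d/2}\bigl(e^{-i\vartheta H_0}\varphi\bigr)\Bigl(\frac x\varrho\Bigr),\qquad\phi\text{ real}.
\]
Suppose that $u\ne0$ and that $v(t)=U(0,t)u(t)\to u_+$ in $\Sigma$. By the conservation of mass, $u_+\ne0$. Put $w=e^{-i\vartheta H_0}v$ and $w_+=e^{-i\vartheta H_0}u_+$. The Duhamel formula and the above identity give
\[
\frac d{dt}\IM\langle v(t),u_+\rangle=-\lambda\,\varrho^{-d\si}\RE\langle|w|^{2\si}w,w_+\rangle .
\]
The group $e^{-i\vartheta H_0}$ is periodic, isometric and strongly continuous on $\Sigma$, and $\Sigma\subset L^{2\si+2}$. Hence $w-w_+\to0$ in $L^{2\si+2}$, while $\|w_+\|_{L^{2\si+2}}$ stays between two positive constants. It follows that $\RE\langle|w|^{2\si}w,w_+\rangle$ has a positive lower bound for large $t$. By \eqref{eq:div}, $\IM\langle v(t),u_+\rangle$ is unbounded, which contradicts the conservation of mass.

\end{document}
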